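\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ord}{ord}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bfA}{\mathbf{A}}

\begin{document}

\title[A short proof for squarefree doubly primitive divisors]{A Short Proof of the Existence of Squarefree Doubly Primitive Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P05; Secondary 11G50, 11J97}
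\keywords{Primitive divisors, portraits, function fields, moving targets}

\begin{abstract}
Let $\varphi$ be a rational map of degree at least $2$ over a number field or a function field of characteristic $0$, and let $\alpha$ be a point of positive canonical height. Ghioca, Nguyen, and Tucker proved that, with finitely many exceptions, every admissible pair $(m,n)$ is the portrait of $\alpha$ modulo a prime dividing $\varphi^{m+n}(\alpha)-\varphi^m(\alpha)$ exactly once. Over number fields their theorem assumes Vojta's conjecture for $\bP^1\times\bP^1$, and over function fields its proof rests on Yamanoi's second main theorem. We give a short proof of the full statement, including its uniformity in $\alpha$. Yamanoi's theorem is replaced by a one-page argument using linear algebra and the theorems of Riemann--Roch and Riemann--Hurwitz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

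Write $\N=\{1,2,\dots\}$ and $\N_0=\{0,1,2,\dots\}$, and let $\varphi^k$ be the $k$-th iterate of a rational function $\varphi$. A point $\alpha$ has \emph{portrait} $(m,n)\in\N_0\times\N$ if its orbit first enters a cycle at $\varphi^m(\alpha)$ and that cycle has length $n$.

In what follows, $K$ is a number field or the function field of a curve over an algebraically closed field $\kappa$ of characteristic $0$. A \emph{prime} $\fp$ is a nonarchimedean place of $K$, trivial on $\kappa$ in the second case, and $\ord_\fp$ is its valuation with value group $\mathbb Z$. Let $N_\fp$ be the logarithm of the size of the residue field if $K$ is a number field, and let $N_\fp=1$ otherwise. The \emph{weight} $N_S$ of a set $S$ of places is the sum of $N_\fp$ over the primes in $S$. We write $h$ for the Weil height relative to $K$ and $\hhat$ for the corresponding canonical height of $\varphi$.

The search for primes that divide a term of a sequence but no earlier term goes back to Bang \cite{Bang} and Zsigmondy \cite{Zsigmondy}. Ingram and Silverman \cite{IS} took it up for orbits of rational maps, and asked for such primes in the double sequence $\varphi^{m+n}(\alpha)-\varphi^m(\alpha)$. Their question was corrected by Faber and Granville \cite{FG}, and a version of it was settled over function fields in \cite{GNT15}. Gratton, Nguyen, and Tucker \cite{GNT13} obtained squarefree primitive divisors of $\varphi^n(\alpha)$, using the $abc$ conjecture over number fields and the work of Yamanoi \cite{Yamanoi} over function fields. Ghioca, Nguyen, and Tucker \cite{GNT18} then combined the two problems. The definitions and the two theorems in this introduction are theirs.

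\begin{defi}
Let $\fp$ be a prime of good reduction for $\varphi\in K(z)$. A point $\alpha\in\bP^1(K)$ has \emph{squarefree portrait $(m,n)$ modulo $\fp$} if its reduction has portrait $(m,n)$ under the reduced map, the points $\varphi^m(\alpha)$ and $\varphi^{m+n}(\alpha)$ differ from $\infty$, and $\ord_\fp(\varphi^{m+n}(\alpha)-\varphi^m(\alpha))=1$.
\end{defi}

\begin{thm}[{\cite[Theorem~1.2]{GNT18}}]\label{thm:large}
Let $\varphi\in K(z)$ have degree $d\ge2$, let $\tau>0$, and let $S$ be a finite set of places that includes the archimedean places and the primes of bad reduction. If $K$ is a number field, assume Conjecture~\ref{conj:Vojta}. There is $C_1=C_1(K,\varphi,N_S,\tau)$ such that, whenever $m,n>C_1$, each $\alpha\in\bP^1(K)$ with $\hhat(\alpha)\ge\tau$ has squarefree portrait $(m,n)$ modulo some prime outside $S$.
\end{thm}

If only one of $m$ and $n$ is large, there are obstructions.

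\begin{example}[see {\cite[Sections~1 and~2]{GNT18}}]
For $\varphi(z)=z^2+z$, every difference $\varphi^{m+1}(\alpha)-\varphi^m(\alpha)$ is a square, which rules out $n=1$. For $\varphi(z)=z^2+1$ and $\alpha=0$, every difference $\varphi^{1+n}(\alpha)-\varphi(\alpha)$ is a square, which rules out $m=1$.
\end{example}

\begin{defi}
The map $\varphi$ is \emph{dynamically unramified over} $\eta\in\bP^1(\Kbar)$ if infinitely many $b\in\bP^1(\Kbar)$ admit a $k\in\N$ for which $\varphi^k(b)=\eta$ and $\varphi^k$ is unramified at $b$. We call $\eta$ a \emph{good preimage} of $\varphi(\eta)$ if $\varphi$ is unramified at $\eta$ and dynamically unramified over $\eta$.
\end{defi}

\begin{defi}\label{def:A}
For a point $\alpha\in\bP^1(K)$ with infinite orbit, put $\bfA(\varphi,\alpha)=A_1(\varphi,\alpha)\times A_2(\varphi)$, where the factors are defined as follows.
\begin{itemize}
\item[(i)] We have $0\in A_1(\varphi,\alpha)$ when $\varphi$ is dynamically unramified over $\alpha$. An integer $m\ge1$ lies in $A_1(\varphi,\alpha)$ when $\varphi^m(\alpha)$ has a good preimage $\eta\ne\varphi^{m-1}(\alpha)$.
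\item[(ii)] An integer $n\ge1$ lies in $A_2(\varphi)$ when $\varphi^n(z)-z$ has a simple zero $\beta\in\Kbar$ which has exact period $n$ and has a good preimage $\eta\ne\varphi^{n-1}(\beta)$.
\end{itemize}
\end{defi}

The main theorem says that almost all of these pairs occur.

\begin{thm}[{\cite[Theorem~1.8]{GNT18}}]\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:large}, there is a finite set $\Delta=\Delta(K,\varphi,N_S,\tau)\subset\N_0\times\N$ with the following property. If $\alpha\in\bP^1(K)$ satisfies $\hhat(\alpha)\ge\tau$, if $(m,n)\in\bfA(\varphi,\alpha)\setminus\Delta$, and if $\infty\notin\{\varphi^m(\alpha),\varphi^{m+n}(\alpha)\}$, then $\alpha$ has squarefree portrait $(m,n)$ modulo some prime outside $S$.
\end{thm}

(We follow the numbering of the arXiv version of \cite{GNT18}. In its statement of this theorem, $\varphi^m(\alpha)$ is misprinted as $\varphi^n(\alpha)$.)

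The only earlier proof that we know is the one in \cite{GNT18}. We simplify it in two ways.

First, the function field case becomes elementary. The proof in \cite{GNT18} needs the truncated second main theorem with moving targets from Yamanoi's seventy-page paper \cite{Yamanoi}. We use a much cruder count. A function $x$ on a curve meets $33$ functions of small degree in at least $11\deg x$ points, up to a small error, by Riemann--Hurwitz. An auxiliary polynomial shows that at most about $10\deg x$ of these points are tangencies. The others supply the squarefree divisors.

Second, the dynamical argument is reduced to two applications of one estimate, Proposition~\ref{prop:key}, in place of three separate counts. That estimate lets us choose in advance which preimages the orbit meets modulo $\fp$. We therefore never have to subtract the primes giving a smaller preperiod, whose weight can be comparable to the main term. This is why a crude count is enough.

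Several ideas come from earlier work. Our use of Vojta's conjecture in Section~\ref{sec:Vojta} condenses \cite[Section~4]{GNT18}, Lemma~\ref{lem:preimages} is a variant of \cite[Lemma~7.1]{GNT18}, and shorter periods are excluded as in that paper. Selecting a factor of an iterate, and passing from a large radical to squarefree divisors, are devices from \cite{GNT13} that also appear in \cite{GNT18}. In Section~\ref{sec:ff}, the cross-ratio step is the classical proof of Nevanlinna's theorem on three small functions, in the function field setting of \cite{Mason}. The tangency step adapts the method of Ellenberg, Solymosi, and Zahl \cite{ESZ}, who lift plane curves by their slopes, interpolate the lifts, and differentiate in the slope variable. Apart from standard facts on heights and curves, everything we use is proved below.

Section~\ref{sec:heights} collects the facts on heights. Sections~\ref{sec:Vojta} and~\ref{sec:ff} contain the inputs for number fields and function fields, and Section~\ref{sec:key} deduces the common estimate. Theorems~\ref{thm:large} and~\ref{thm:main} are proved in Sections~\ref{sec:large} and~\ref{sec:main}.

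\section{Valuations and heights}\label{sec:heights}

\subsection{Valuations}
For each prime $\fp$ we fix an extension of $\ord_\fp$ to $\Kbar$. For $a,b\in\bP^1(\Kbar)$, the notation $a\equiv b\pmod\fp$ means that $a$ and $b$ have the same reduction for this extension. If $\varphi$ has good reduction at $\fp$, then $a\equiv b$ implies $\varphi(a)\equiv\varphi(b)$.

\subsection{Heights}
The following facts are standard; see \cite[Chapter~1]{BG} and \cite{CS}. The height $h=h_K$ is normalized so that $h_L=[L:K]h$ for a finite extension $L/K$. If $L$ is a function field and $u\in L$, then $h_L(u)=\deg u$ is the degree of the polar divisor of $u$. On $\Kbar$ we have
\[
h(a\pm b)\le h(a)+h(b)+O(1),\qquad h(ab)\le h(a)+h(b),\qquad h(1/a)=h(a).
\]
If a nonzero polynomial of bounded degree has coefficients of height at most $M\ge1$, then its roots have height $O(M)$. The canonical height satisfies $\hhat=h+O(1)$ and $\hhat\circ\varphi=d\,\hhat$. Finally,
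\begin{equation}\label{eq:zeros}
\sum_\fp\max\{\ord_\fp(a),0\}\,N_\fp\le h(a)\qquad(a\in K^*).
\end{equation}

\begin{lemma}\label{lem:Liouville}
For points of bounded degree over $K$, the following hold.
\begin{itemize}
\item[(a)] The primes at which $a\in\Kbar^*$ is not a unit have weight $O(h(a))$.
\item[(b)] If $a\ne b$ in $\bP^1(\Kbar)$, the primes with $a\equiv b$ have weight $O(1+h(a)+h(b))$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:zeros} over $K(a)$ to $a$ and $1/a$. For (b), we may suppose that $a\ne\infty$. If $a\equiv b$, then either $a$ has negative order, or $b\ne\infty$ and $a-b$ has positive order. Now use (a).
\end{proof}

\section{Vojta's conjecture and a consequence}\label{sec:Vojta}

In this section $K$ is a number field. Let $D$ be an effective divisor on $\bP^1_K\times\bP^1_K$, and let $(x,y)$ be a $K$-point outside $D$. Up to a bounded function, the truncated counting function $N^{(1)}(D,(x,y))$ is the weight of the set of primes at which $(x,y)$ reduces to a point of the reduction of $D$. The hypothesis made in \cite[Conjecture~4.1]{GNT18} is the following case of \cite[Conjecture~22.5(b)]{Vojta}.

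\begin{conjecture}\label{conj:Vojta}
Suppose that $D$ has normal crossings and bidegree $(q_1,q_2)$, and let $\epsilon>0$. There is a proper Zariski closed set $W\subset\bP^1_K\times\bP^1_K$ such that, for each real $C$, all but finitely many $K$-points $(x,y)\notin W$ satisfy
\[
N^{(1)}(D,(x,y))\ge(q_1-2-\epsilon)h(x)+(q_2-2-\epsilon)h(y)-C.
\]
\end{conjecture}

Proofs of Vojta's conjecture with truncated counting functions were announced in December 2026, as reported in \cite{Dec26}. We do not rely on them, and we keep the conjecture as a hypothesis. We need it only over $K$ itself, for smooth $D$, with $\epsilon=1$ and $C=0$. Adding the finitely many exceptions to $W$, we obtain a nonzero polynomial $\Phi_D\in K[X,Y]$ such that the inequality holds at every $(x,y)\in K^2$ with $\Phi_D(x,y)\ne0$.

\begin{lemma}\label{lem:radical}
Assume Conjecture~\ref{conj:Vojta}, and let $f\in K(z)$ be nonconstant. For $x,y\in K$ with $f(x)\ne y$, the set $B$ of primes at which $f(x)\equiv y$ satisfies
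\[
N_B\ge\bigl(|f^{-1}(y)|-3\bigr)h(x)-O(1+h(y)).
\]
Here $f^{-1}(y)\subset\bP^1(\Kbar)$, and the implied constant depends only on $K$ and $f$.
\end{lemma}

\begin{proof}
Since $|f^{-1}(y)|\le\deg f$, there is nothing to prove when $h(x)=O(1+h(y))$. The graph $\Gamma$ of $f$ is smooth of bidegree $(\deg f,1)$, and $N^{(1)}(\Gamma,(x,y))\le N_B+O(1)$. So the lemma holds if $\Phi_\Gamma(x,y)\ne0$. It also holds if $\Phi_\Gamma(X,y)$ is a nonzero polynomial with root $x$, since then $h(x)=O(1+h(y))$.

There remain the finitely many $y$ for which $\Phi_\Gamma(X,y)$ is the zero polynomial. Fix one of them. The reduced divisor $D=f^{-1}(y)\times\bP^1$ is smooth of bidegree $(|f^{-1}(y)|,0)$. Fix $y_0\in K$ with $\Phi_D(X,y_0)\ne0$. As $N^{(1)}(D,(x,y_0))\le N_B+O(1)$, the conjecture gives the lemma except at the finitely many roots $x$ of $\Phi_D(X,y_0)$. These have bounded height.
\end{proof}

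\section{An interpolation lemma for function fields}\label{sec:ff}

The next lemma takes the place of Yamanoi's theorem.

\begin{lemma}\label{lem:simple}
Let $L$ be a function field of genus $g$ over $\kappa$, let $r_1,\dots,r_{33}\in L$ be distinct, and put $M=1+g+\max_i\deg r_i$. For every $x\in L$, at least $\deg x-O(M)$ places of $L$ are simple zeros of some $x-r_i$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Call a function \emph{small} if its degree is $O(M)$. Smallness is preserved by a bounded number of field operations. The lemma is trivial for small $x$, so we may discard any case that forces $x$ to be small. In particular, we assume that $x\ne r_i$ for all $i$.

By Riemann--Roch there is a nonconstant $t\in L$ of degree at most $g+1$. Counted with multiplicity, $dt$ has at most $2g+2$ poles, and hence at most $4g$ zeros. Write $u'=du/dt$. If $(\cdot)_0$ and $(\cdot)_\infty$ denote the divisors of zeros and poles, then
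\begin{equation}\label{eq:poles}
(u')_\infty\le2(u)_\infty+(dt)_0\qquad(u\in L).
\end{equation}
Thus the $r_i'$ are small.

\smallskip
\emph{Step 1: an auxiliary function.} There are $36$ monomials $X^aY^b$ with $a+2b\le10$. Since $36>33$, some nonzero $L$-linear combination $P(X,Y)$ of them satisfies
\[
P(r_i,r_i')=0\qquad(1\le i\le33).
\]
By Cramer's rule we may take the nonzero coefficients of $P$ to be, up to sign, minors of this linear system. They are then small. If $P(x,Y)$ is the zero polynomial, then $x$ is a root of a nonzero polynomial of degree at most $10$ with small coefficients, so $x$ is small. Otherwise, let $j\ge0$ be the order of vanishing of $P(x,Y)$ at $Y=x'$, and put
\[
w=(\partial_Y^jP)(x,x')\ne0.
\]
By \eqref{eq:poles}, each $x^a(x')^b$ with $a+2b\le10$ has polar divisor at most $10(x)_\infty+5(dt)_0$. Therefore
\begin{equation}\label{eq:w}
\deg w\le10\deg x+O(M).
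\end{equation}
If $j\ge1$, put $Q=\partial_Y^{j-1}P$, so that $Q(x,x')=0$ and $(\partial_YQ)(x,x')=w$.

Consider the following small functions: the $r_i$, their differences, the coefficients of $P$, and, if $j\ge1$, the $Q(r_i,r_i')$. Let $\Sigma$ consist of the zeros and poles of $dt$ and of the nonzero functions in this list. Then $|\Sigma|=O(M)$. At a place $\fq\notin\Sigma$, the function $t-t(\fq)$ is a uniformizer, and the values $r_i(\fq)$ are finite and distinct.

\smallskip
\emph{Step 2: there are many zeros.} Consider the cross-ratio
\[
u=\frac{r_2-r_3}{r_2-r_1}\cdot\frac{x-r_1}{x-r_3}
=\frac{r_2-r_3}{r_2-r_1}\left(1+\frac{r_3-r_1}{x-r_3}\right).
\]
Solving for $x$ in the second expression gives $\deg x\le\deg u+O(M)$, so we may assume that $u$ is nonconstant. By Riemann--Hurwitz, $u$ takes a value in $\{0,1,\infty\}$ at no fewer than $\deg u+2-2g$ places. At each such place outside $\Sigma$, one of $x-r_1$, $x-r_2$, $x-r_3$ vanishes. Split the $r_i$ into $11$ triples and argue in this way for each. No place outside $\Sigma$ is counted twice, so at least
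\begin{equation}\label{eq:many}
11\deg x-O(M)
\end{equation}
places outside $\Sigma$ are zeros of some $x-r_i$.

\smallskip
\emph{Step 3: multiple zeros are zeros of $w$.} Let $\fq\notin\Sigma$, let $r=r_i$, and suppose that $e=\ord_\fq(x-r)\ge2$. Then $x,x',r,r'$ are regular at $\fq$, and $\ord_\fq(x'-r')=e-1\ge1$ because the characteristic is $0$.

If $j=0$, then $w=P(x,x')\equiv P(r,r')=0\pmod\fq$. If $j\ge1$, then $Q(r,r')\equiv Q(x,x')=0\pmod\fq$, and the definition of $\Sigma$ forces $Q(r,r')=0$ in $L$. Both $r-x$ and $(r'-x')^2$ have order at least $e$, so Taylor expansion at $(x,x')$ gives
\[
0=Q(r,r')-Q(x,x')\equiv w\cdot(r'-x')\pmod{\fq^e}.
\]
Since $r'-x'$ has order exactly $e-1$, the function $w$ vanishes at $\fq$ in this case too.

Thus at most $\deg w$ of the places counted in \eqref{eq:many} are multiple zeros. The lemma now follows from \eqref{eq:w}.
\end{proof}

\section{Squarefree divisors at prescribed zeros}\label{sec:key}

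From here on $K$ is of either type, and Conjecture~\ref{conj:Vojta} is assumed if $K$ is a number field.

\begin{prop}\label{prop:key}
For each nonconstant $f\in K(z)$ there is $C_2=C_2(K,f)$ with the following property. Let $y\in K$, let $R\subset\Kbar$ be a Galois-stable set of at least $33$ simple zeros of $f-y$, and let $x\in\bP^1(K)$ satisfy $f(x)\ne\infty$. Then the primes $\fp$ such that
\begin{equation}\label{eq:key}
\ord_\fp(f(x)-y)=1\quad\text{and}\quad x\equiv r\pmod\fp\ \text{ for some }r\in R
\end{equation}
have weight at least $h(x)-C_2(1+h(y))$.
\end{prop}

\begin{proof}
Put $M=1+h(y)$. Implied constants depend only on $K$ and $f$. Write
\[
f(z)-y=c\prod_{a\in Z}(z-a)^{e_a},
\]
where $Z\subset\Kbar$ is the set of finite zeros and poles of $f-y$. The constant $c$ and the elements of $Z$ have height $O(M)$ and bounded degree over $K$. We may assume that $x\notin Z\cup\{\infty\}$, as otherwise $h(x)=O(M)$.

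Let $T$ be the set of primes at which some nonzero element among $c$, $y$, $a$, $a-b$ (for $a,b\in Z$) is not a unit. By Lemma~\ref{lem:Liouville}, $N_T=O(M)$. Since $Z$ is Galois-stable, its elements are integral and pairwise incongruent at every place above a prime outside $T$. Put
\[
G=\prod_{r\in R}(x-r)\in K^*,\qquad E=\{\fp\notin T:\ord_\fp(G)=1\}.
\]
If $\fp\in E$, then $x\equiv r$ for some $r\in R$, and $x-a$ is a unit for every other $a\in Z$. Since $e_r=1$, this gives \eqref{eq:key}. So it is enough to show that $N_E\ge h(x)-O(M)$.

\smallskip
\emph{Function fields.} The extension $L=K(R)$ is Galois of bounded degree. An inertia group above a prime outside $T$ fixes every element of $R$, because these elements are pairwise incongruent. Hence $L/K$ is unramified outside $T$, and $L$ has genus $O(M)$ by Riemann--Hurwitz. Apply Lemma~\ref{lem:simple} to $33$ elements of $R$. It gives at least $[L:K]h(x)-O(M)$ places $\fq$ of $L$ with $\ord_\fq(x-r)=1$ for some $r\in R$. These lie over at least $h(x)-O(M)$ primes $\fp\notin T$, and each such prime satisfies $\ord_\fp(G)=\ord_\fq(G)=1$.

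\smallskip
\emph{Number fields.} Let $V\subset Z$ be the set of finite zeros of $f-y$, and put $G_1=\prod_{a\in V\setminus R}(x-a)\in K^*$. At a prime $\fp\notin T$ with $f(x)\equiv y$, either $x$ has negative order, or one of $G_1$ and $G$ has positive order. By \eqref{eq:zeros}, these three kinds of primes have weights at most $h(x)$, $h(G_1)$, and $\frac12(h(G)+N_E)$. Lemma~\ref{lem:radical} therefore gives
\[
(|V|-3)h(x)\le h(x)+(|V|-|R|)h(x)+\tfrac12\bigl(|R|h(x)+N_E\bigr)+O(M).
\]
Thus $N_E\ge(|R|-8)h(x)-O(M)\ge h(x)-O(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Let $\varphi$, $d$, $S$, and $\tau$ be as in Theorem~\ref{thm:large}. In this section and the next, $\alpha\in\bP^1(K)$ satisfies $\hhat(\alpha)\ge\tau$, and we write $\alpha_k=\varphi^k(\alpha)$. The points $\alpha_k$ are distinct, since their canonical heights are.

For $\ell\ge1$ and $\alpha_m\ne\infty$, let $R_\ell(\alpha,m)$ be the set of simple zeros $r\in\Kbar$ of $\varphi^\ell-\alpha_m$, subject when $m\ge1$ to the condition $\varphi^{\ell-1}(r)\ne\alpha_{m-1}$. This set is Galois-stable.

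\begin{prop}\label{prop:large n}
For each $\ell\ge1$ there is $C_3=C_3(K,\varphi,N_S,\tau,\ell)$ with the following property. If $m\ge0$, $n>C_3$, $\infty\notin\{\alpha_m,\alpha_{m+n}\}$, and $|R_\ell(\alpha,m)|\ge33$, then $\alpha$ has squarefree portrait $(m,n)$ modulo some prime outside $S$.
\end{prop}

\begin{proof}
Put $H=\hhat(\alpha_m)\ge\tau$ and $R=R_\ell(\alpha,m)$. Implied constants depend only on $K$, $\varphi$, $N_S$, $\tau$, and $\ell$. For $n\ge\ell$, apply Proposition~\ref{prop:key} with
\[
f=\varphi^\ell,\qquad x=\alpha_{m+n-\ell},\qquad y=\alpha_m.
\]
It gives a set of primes of weight at least $d^{n-\ell}H-O(H)$, at each of which $\ord_\fp(\alpha_{m+n}-\alpha_m)=1$ and $x\equiv r$ for some $r\in R$. Discard from this set
\begin{itemize}
\item[(i)] the primes in $S$;
\item[(ii)] the primes at which $\alpha_{m+k}\equiv\alpha_m$ for some $1\le k\le n/2$;
\item[(iii)] if $m\ge1$, the primes at which $\varphi^{\ell-1}(r)\equiv\alpha_{m-1}$ for some $r\in R$.
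\end{itemize}
The primes in (i) have weight $O(H)$. By Lemma~\ref{lem:Liouville}, those in (ii) have weight $O(\sum_{k\le n/2}d^kH)=O(d^{n/2}H)$. Those in (iii) have weight $O(H)$ by the same lemma, because the points compared there are distinct preimages of $\alpha_m$ under $\varphi$. So some prime $\fp$ survives once $n$ exceeds a constant $C_3$ that is independent of $\alpha$ and $m$.

Modulo $\fp$ we have $\alpha_{m+n}\equiv\alpha_m$, and by (ii) the exact period of $\alpha_m$ is $n$. Suppose that $m\ge1$ and that $\alpha_{m-1}$ is periodic modulo $\fp$. Then it lies on the same cycle as $\alpha_m$, so
\[
\alpha_{m-1}\equiv\alpha_{m+n-1}=\varphi^{\ell-1}(x)\equiv\varphi^{\ell-1}(r),
\]
which (iii) excludes. The portrait of $\alpha$ modulo $\fp$ is therefore $(m,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $m\ge1$ be so large that $d^m\tau$ exceeds the canonical heights of $\infty$ and of all critical values of $\varphi^7$. Then $\alpha_m$ and $\alpha_{m+n}$ are finite, and $\varphi^7-\alpha_m$ has $d^7$ simple zeros in $\bP^1(\Kbar)$. At most $d^6$ of them are sent to $\alpha_{m-1}$ by $\varphi^6$. Hence $|R_7(\alpha,m)|\ge d^7-d^6-1\ge63$, and Proposition~\ref{prop:large n} applies.
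\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first turn dynamical unramifiedness into a supply of simple zeros.

\begin{lemma}\label{lem:preimages}
Suppose that $\varphi$ is dynamically unramified over $\eta$. Then for some $1\le k\le2d^6+6$ there are at least $33$ points $r\in\Kbar$ such that $\varphi^k(r)=\eta$ and $\varphi^k$ is unramified at $r$.
\end{lemma}

\begin{proof}
Let $U_0=\{\eta\}$, and let $U_{i+1}$ consist of $\eta$ and the noncritical points of $\varphi$ that map into $U_i$. These finite sets increase, and their union is infinite by hypothesis. If $U_i=U_{i+1}$, the sequence would be constant from then on. Hence $|U_i|>i$ for all $i$. As $\varphi^6$ has fewer than $2d^6$ critical values, some $b\in U_{2d^6}$ is not one of them. There is $i\le2d^6$ such that $\varphi^i(b)=\eta$ and $\varphi^i$ is unramified at $b$. Take $k=i+6$ and the finite points of $\varphi^{-6}(b)$, of which there are at least $d^6-1\ge63$.
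\end{proof}

Now let $(m,n)\in\bfA(\varphi,\alpha)$, with $\alpha_m$ and $\alpha_{m+n}$ finite.

\subsection{The case when $n$ is large}
If $m=0$, apply Lemma~\ref{lem:preimages} to $\alpha$ and put $\ell=k$. If $m\ge1$, apply it to the point $\eta$ of Definition~\ref{def:A}(i) and put $\ell=k+1$. In both cases $\ell\le2d^6+7$ and $|R_\ell(\alpha,m)|\ge33$. Let $n_0$ be the largest of the constants $C_3$ for $\ell\le2d^6+7$. Proposition~\ref{prop:large n} gives the required prime whenever $n>n_0$.

\subsection{The case when $n$ is small}
Fix $n\in A_2(\varphi)$ with $n\le n_0$, and fix $\beta$ and $\eta$ as in Definition~\ref{def:A}(ii). The point $\eta$ is not periodic, because the only periodic preimage of $\beta$ is $\varphi^{n-1}(\beta)$. Apply Lemma~\ref{lem:preimages} to $\eta$ and put $\ell=k+1$. The resulting points $r$ have portrait $(\ell,n)$. They are also simple zeros of
\[
f=\varphi^{\ell+n}-\varphi^\ell=(\varphi^n(z)-z)\circ\varphi^\ell,
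\]
since $\varphi^\ell$ is unramified at $r$ and $\beta=\varphi^\ell(r)$ is a simple zero of $\varphi^n(z)-z$. So the Galois-stable set $R$ of all finite simple zeros of $f$ with portrait $(\ell,n)$ has at least $33$ elements. Outside a finite set $S'$ of primes, the finitely many points in the orbits of these elements stay distinct, and every $r\in R$ keeps its portrait under reduction. None of $\ell$, $f$, $R$, $S'$ depends on $\alpha$ or $m$.

For $m\ge\ell$, apply Proposition~\ref{prop:key} with $x=\alpha_{m-\ell}$ and $y=0$. The primes it gives have weight at least $d^{m-\ell}\tau-O(1)$. Hence one of them, $\fp$, lies outside $S\cup S'$ once $m$ exceeds a bound $m_0(n)$ depending only on $K$, $\varphi$, $N_S$, $\tau$, and $n$. Then
\[
\ord_\fp(\alpha_{m+n}-\alpha_m)=\ord_\fp(f(x))=1,
\]
and $\alpha_{m-\ell}$ has portrait $(\ell,n)$ modulo $\fp$, being congruent to a point of $R$. Since $\ell\ge1$, the point $\alpha$ has portrait $(m,n)$ modulo $\fp$.

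Together, the two cases prove Theorem~\ref{thm:main} with the finite set
\[
\Delta=\{(m,n)\in\N_0\times A_2(\varphi):\ n\le n_0,\ m\le m_0(n)\},
\]
which depends only on $K$, $\varphi$, $N_S$, and $\tau$.\qed

\begin{thebibliography}{GNT18}

\bibitem[Ban86]{Bang}
A.~S.~Bang, \emph{Taltheoretiske Unders{\o}gelser}, Tidsskrift Mat. \textbf{4} (1886), 70--80, 130--137.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, Cambridge, 2006.

\bibitem[CS93]{CS}
G.~S.~Call and J.~H.~Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem[ESZ16]{ESZ}
J.~S.~Ellenberg, J.~Solymosi, and J.~Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Anal. (2016), Paper No.~18; arXiv:1509.05821.

\bibitem[FG11]{FG}
X.~Faber and A.~Granville, \emph{Prime factors of dynamical sequences}, J. Reine Angew. Math. \textbf{661} (2011), 189--214.

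\bibitem[GNT15]{GNT15}
D.~Ghioca, K.~Nguyen, and T.~J.~Tucker, \emph{Portraits of preperiodic points for rational maps}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 165--186.

\bibitem[GNT18]{GNT18}
D.~Ghioca, K.~D.~Nguyen, and T.~J.~Tucker, \emph{Squarefree doubly primitive divisors in dynamical sequences}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 551--572; arXiv:1608.01361.

\bibitem[GNT13]{GNT13}
C.~Gratton, K.~Nguyen, and T.~J.~Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. London Math. Soc. \textbf{45} (2013), 1194--1208.

\bibitem[IS09]{IS}
P.~Ingram and J.~H.~Silverman, \emph{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem[Mas84]{Mason}
R.~C.~Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Ser. \textbf{96}, Cambridge Univ. Press, Cambridge, 1984.

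\bibitem[Pre26]{Dec26}
\emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, preprint (2026), arXiv:2612.27652.

\bibitem[Voj11]{Vojta}
P.~Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in: Arithmetic Geometry, Lecture Notes in Math. \textbf{2009}, Springer, Berlin, 2011, 111--224.

\bibitem[Yam04]{Yamanoi}
K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\bibitem[Zsi92]{Zsigmondy}
K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}
\end{document}
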